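\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Entire zero mean curvature graphs]{Structure of entire zero mean curvature graphs with a space-like point in Lorentz-Minkowski space via free streamline flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\LM}{\boldsymbol{L}}
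\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{abstract}
Akamine, Umehara and Yamada proved that a non-planar entire zero mean curvature graph in Lorentz-Minkowski space $\LM^3$ with a space-like point has at least one non-degenerate light-like point. We show that \emph{all of its light-like points are non-degenerate}, which answers one of their questions. Moreover, every such graph of class $C^2$ is real analytic, its space-like part is connected, and its time-like components are convex. These graphs correspond bijectively to simply connected incompressible flows bounded by free streamlines, and we list explicitly those with finitely many time-like components. We also extend the theorem of Akamine, Umehara and Yamada to all dimensions.
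\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible ideal fluid move steadily and without vorticity in a simply connected domain $W$ of the $w$-plane $\C$. The motion is described by a holomorphic function $f$, whose derivative is the complex conjugate of the velocity. Suppose that the fluid touches no wall, but only cavities held at a common pressure, lower than the pressure in the fluid. By Bernoulli's law, the speed then has the same value on all boundary streamlines, and is smaller inside.

\begin{definition}
Let $W\subset\C$ be a simply connected domain whose closure is a $C^1$-submanifold with (possibly empty) boundary $\partial W$. Let $f$ be a holomorphic function on $W$ such that $g:=f'$ extends continuously to $\overline W$. We call $(W,f)$ a \emph{free streamline flow} if
\begin{itemize}
\item $|g|<1$ on $W$, and
\item $|g|=1$ on $\partial W$, and $\Im f$ is constant on each component of $\partial W$.
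\end{itemize}
The components of $\C\setminus\overline W$ are its \emph{cavities}. Two flows are identified if they differ by a translation of $W$ and an additive constant in $f$.
\end{definition}

Write the points of Lorentz-Minkowski space $\LM^3$ as $(z,t)$, where $z=x+iy$ and the metric is $|dz|^2-dt^2$. To a flow we attach the surface
\begin{equation}\label{eq:F}
 F:=\left(\frac12\int\bigl(dw+\bar g^2\,d\bar w\bigr),\ \Re\int g\,dw\right).
\end{equation}
This is the Weierstrass formula for maximal surfaces. In fluid mechanics, it corresponds to the classical passage from an incompressible flow to a Chaplygin gas flow (cf.\ \cite{B}).

We write {\bf ZMC} for `zero mean curvature'. For a $C^2$-function $\psi\colon\R^n\to\R$ $(n\ge2)$, put $B:=1-|\nabla\psi|^2$. The graph $t=\psi$ in $\LM^{n+1}$ is an \emph{entire ZMC-graph} if
\begin{equation}\label{eq:ZMC}
 B\,\Delta\psi+D^2\psi(\nabla\psi,\nabla\psi)=0,
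 \qquad\text{that is,}\qquad
 \nabla B\cdot\nabla\psi=2B\,\Delta\psi .
\end{equation}
The dot always denotes the Euclidean inner product. Where $B\neq0$, the equation says that $\Div(\nabla\psi/\sqrt{|B|})=0$.

\begin{definition}
The sets $\{B>0\}$, $\{B<0\}$ and $\{B=0\}$ in $\R^n$ are the \emph{space-like}, \emph{time-like} and \emph{light-like} parts of the graph. The graph is of \emph{mixed type} if the first two are both non-empty. A light-like point is \emph{degenerate} if $\nabla B=0$ there, and \emph{non-degenerate} otherwise.
\end{definition}

\begin{fact}[Calabi \cite{C}, Cheng-Yau \cite{CY}]\label{fact:CY}
If every point of an entire ZMC-graph is space-like, then the graph is a hyperplane.
\end{fact}

Akamine, Umehara and Yamada sharpened this for $n=2$.

\begin{fact}[{\cite[Theorem A]{AUY}}]\label{fact:AUY}
A non-planar entire ZMC-graph of class $C^3$ in $\LM^3$ with a space-like point has a non-degenerate light-like point.
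\end{fact}

Together with Honda, they showed in \cite{AHUY} that, for every $n$, an entire ZMC-graph of class $C^4$ without time-like points is a hyperplane. The class was lowered to $C^3$ in \cite{UY}. Whether Fact~\ref{fact:AUY} holds for $n\ge3$ was left open in \cite{AHUY}.

Entire ZMC-graphs of mixed type do exist. Kobayashi \cite{K} found $t=x\tanh y$ and $t=\log(\cosh x/\cosh y)$. Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{Haw} placed them in the family of \emph{Kobayashi surfaces}, and showed that an open subfamily extends to entire graphs. Question~3 of \cite{AUY} asks whether there are other examples. Komatsu and Umehara \cite{KU} answered it with $t=\operatorname{arcsinh}(e^y\cos x)$, and asked for a systematic construction. Question~2 of \cite{AUY} asks whether an entire ZMC-graph of mixed type can contain degenerate light-like points. It is listed as unsolved in \cite{KU}. Our first result shows that the answer is no.

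\begin{thmA}
Let $\psi\in C^2(\R^2)$ give an entire ZMC-graph with at least one space-like point. Then:
\begin{enumerate}
\item Every light-like point is non-degenerate.
\item The space-like part is connected and simply connected. Each component of the time-like part is an unbounded convex domain, bounded by a single curve of nowhere vanishing curvature. These curves make up the light-like part.
\item The function $\psi$ is real analytic.
\end{enumerate}
\end{thmA}

The space-like point is needed, since $\psi=y+h(x)$ solves \eqref{eq:ZMC} for every $h\in C^2(\R)$. Also, (1) fails for properly embedded surfaces which are not entire graphs (see \cite[Section 2]{AUY}). We prove Theorem~A together with the following description of all the graphs in question.

\begin{thmB}
For every free streamline flow $(W,f)$, the surface $F(W)$ is the space-like portion of a unique entire ZMC-graph in $\LM^3$, whose time-like components are translates of the cavities. This gives a bijection between free streamline flows and entire ZMC-graphs of class $C^2$ with a space-like point, the latter taken up to translation.
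\end{thmB}

The case $W=\C$ is Calabi's theorem. The closest earlier result to Theorem~B is Traizet's correspondence \cite{T1,T2} between flows with hollow vortices and minimal graphs in Euclidean space bounded by horizontal symmetry curves. The horizontal part of \eqref{eq:F}, its injectivity and the concavity of $W$ are found there. In \cite{T2} the number of boundary curves is assumed to be finite, or finite modulo translations, and the boundary of the image is controlled by a half-space argument. We have no such finiteness, and use an area comparison instead (Proposition~\ref{prop:onto}).

When there are finitely many cavities, the classification is explicit. Take $m\ge1$, points $b_1,\dots,b_m$ of the unit disk $\D$, real numbers $\alpha_1,\dots,\alpha_{2m+2}$ (repetitions are allowed in both lists), $c\in\R\setminus\{0\}$ and $|a|=1$. Set
\begin{equation}\label{eq:Kob}
 g=a\prod_{j=1}^m\frac{\zeta-b_j}{1-\bar b_j\zeta},\qquad
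 dw=\frac{ic\,\bar a\prod_{j=1}^m(1-\bar b_j\zeta)^2\,d\zeta}
 {\prod_{k=1}^{2m+2}(e^{-i\alpha_k/2}\zeta-e^{i\alpha_k/2})}
 \qquad(\zeta\in\D).
\end{equation}
Up to motions and homotheties, the resulting surfaces \eqref{eq:F} are the Kobayashi surfaces of order $m+1$ in \cite{Haw}. The points $e^{i\alpha_k}$ are their \emph{ends}.

\begin{corC}
An entire ZMC-graph of mixed type in $\LM^3$ has finitely many time-like components if and only if it contains a Kobayashi surface \eqref{eq:Kob}. The surface \eqref{eq:Kob} is contained in an entire ZMC-graph over the $xy$-plane if and only if
\begin{itemize}
\item[$(*)$] $\arg g$ increases by at most $\pi$ on each arc of $\partial\D$ between consecutive ends.
\end{itemize}
\end{corC}

Example~\ref{ex:inner} gives an infinite-dimensional family with infinitely many time-like components, as requested in \cite{KU}. Finally, we answer the question of \cite{AHUY}.

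\begin{thmD}
Let $n\ge2$, and let $\psi\in C^2(\R^n)$ give an entire ZMC-graph which is not a hyperplane. Then every component of the space-like part has a non-degenerate light-like point on its boundary.
\end{thmD}

A hypersurface is called ZMC if, after a motion, it is locally the graph of a solution of \eqref{eq:ZMC}. For $n=2$, the next statement answers Question~1 of \cite{AUY}.

\begin{corE}
A connected, properly immersed ZMC-hypersurface of class $C^2$ in $\LM^{n+1}$ without time-like points is a hyperplane.
\end{corE}

We do not know whether Theorem~A\,(1) holds for $n\ge3$.

\section{Trajectories through light-like points}

Let $\psi\in C^2(\R^n)$ solve \eqref{eq:ZMC}. We denote by $\Phi_s$ the local flow of the $C^1$-vector field $\nabla\psi$, and call its integral curves \emph{trajectories}.

\begin{lemma}\label{lem:traj}
The sign of $B$ is constant along each trajectory. The trajectory $\gamma$ of a light-like point is a proper injective curve of unit speed defined on $\R$, and
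\[
 \psi(\gamma(s))=\psi(\gamma(0))+s,\qquad \gamma''=-\tfrac12\nabla B(\gamma).
\]
Either all points of $\gamma$ are degenerate and $\gamma$ is a straight line, or none is degenerate and the curvature of $\gamma$ never vanishes. The boundary of each component of $\{B>0\}$ is a union of such trajectories.
\end{lemma}

\begin{proof}
By \eqref{eq:ZMC},
\begin{equation}\label{eq:transport}
 B(\Phi_s(q))=B(q)\exp\int_0^s2\,\Delta\psi(\Phi_\sigma(q))\,d\sigma .
\end{equation}
So the sign of $B$ is preserved. If $B(p)=0$, the trajectory $\gamma(s)=\Phi_s(p)$ has unit speed, and hence is defined on $\R$. We have $(\psi\circ\gamma)'=1$, which makes $\gamma$ proper and injective, and $\gamma''=D^2\psi\,\nabla\psi=-\nabla B/2$.

The exponential factor in \eqref{eq:transport} is positive and continuous in $q$. Since $B(p)=0$, this suffices to differentiate at $q=p$, and we find that $dB_{\gamma(s)}\circ d\Phi_s$ is a positive multiple of $dB_p$. This proves the alternative. Finally, a component of $\{B>0\}$ is invariant under the flow, and so is its boundary.
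\end{proof}

The statement on degenerate points is the line theorem. It was proved for class $C^3$ by Klyachin \cite{Kl} $(n=2)$ and by Umehara and Yamada \cite{UY}, who asked about class $C^2$.

\begin{lemma}\label{lem:ext}
Let $n=2$, and let $\gamma$ be a trajectory of non-degenerate light-like points. Let $h$ be a $C^1$-function on one side of $\gamma$ such that $|\nabla h|=O(|B|^{-1/2})$ and $\nabla h\cdot\nabla\psi=O(|B|^{1/2})$ near each point of $\gamma$. Then $h$ extends continuously to $\gamma$, and is constant on $\gamma$.
\end{lemma}

\begin{proof}
Take a short segment $c(r)$ crossing $\gamma$ transversally at $r=0$, and use $(s,r)\mapsto\Phi_s(c(r))$ as local coordinates. Then $|B|$ is comparable to $|r|$. The bound $h_r=O(|r|^{-1/2})$ gives the continuous extension, and $h_s=O(|r|^{1/2})$ shows that it is locally constant on $r=0$.
\end{proof}

\section{Construction of entire graphs from flows}\label{sec:flow}

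In this section we fix a free streamline flow $(W,f)$.

\subsection*{The cavities}
Along $\partial W$, the form $df=g\,dw$ is real and $|df|=|dw|$. So $\Re f$ is an arc-length parameter, and no boundary curve is closed. The components of $\partial W$ are therefore proper injective curves $\Gamma_j\colon\R\to\C$ with
\[
 f(\Gamma_j(s))=s+i\kappa_j\quad(\kappa_j\in\R),\qquad \Gamma_j'=\bar g .
\]
Near a point of $\Gamma_j$, the function $\zeta=f-i\kappa_j$ maps $\overline W$ diffeomorphically onto a half-neighborhood of a point of the real axis. The harmonic function $\log|dw/d\zeta|=-\log|g|$ vanishes on the axis and is positive off it. By Schwarz reflection, $w(\zeta)$ extends holomorphically across the axis, so $\Gamma_j$ is real analytic. By the Hopf lemma, the inner normal derivative of $\log|dw/d\zeta|$ is positive. By the Cauchy-Riemann equations, this means that $\Gamma_j''$ is non-zero and points away from $W$.

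By Lemma~\ref{lem:convex} in the appendix, the cavities are thus unbounded convex domains $C_j$ with $\partial C_j=\Gamma_j$. Their closures are disjoint and form a locally finite family.

\subsection*{Two gradient maps}
Let $Z\colon\overline W\to\C$ be the first component of \eqref{eq:F}, and put $Q:=w-Z$. On $W$,
\begin{equation}\label{eq:ZQ}
 dZ=\tfrac12(dw+\bar g^2d\bar w),\qquad dQ=\tfrac12(dw-\bar g^2d\bar w).
\end{equation}
As real linear maps, both are symmetric with eigenvalues $(1\pm|g|^2)/2$. In particular,
\begin{equation}\label{eq:det}
 \det dZ=\det dQ>0\qquad\text{on }W .
\end{equation}
Along $\Gamma_j$ we have $\bar g^2d\bar w=\bar g\,ds=dw$, so $Q$ equals a constant $q_j$ there. We extend $Q$ and $Z$ to $\C$ by
\[
 Q:=q_j,\qquad Z:=w-q_j\qquad\text{on }C_j .
\]
A segment meets finitely many of the $\overline{C_j}$, each in an interval. Integrating along segments, we see that $Z$ and $Q$ are Lipschitz and that
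\[
 (Z(w')-Z(w))\cdot(w'-w)>0,\qquad (Q(w')-Q(w))\cdot(w'-w)\ge0\qquad(w\ne w').
\]
So $Z$ is injective. The derivative of $Q$ is symmetric almost everywhere, and hence $Q=\nabla N$ for a convex $C^1$-function $N$ on $\C$. The function $M:=|w|^2/2-N$ is also convex, with $\nabla M=Z$.

\begin{proposition}\label{prop:onto}
The map $Z$ is a homeomorphism of $\C$ onto $\C$.
\end{proposition}

\begin{proof}
By invariance of domain, $Z$ is a homeomorphism onto an open set $U$. If $z\in U$, the convex function $M(w)-z\cdot w$ has exactly one minimum point, and so tends to $+\infty$ as $|w|\to\infty$. Conversely, this growth implies $z\in U$. Since the growth is preserved under convex combinations of the points $z$, the set $U$ is convex.

Put $u:=N-|Q|^2/2$. For $w,w'\in\C$ and $d:=Q(w')-Q(w)$, the convexity of $N$ and $M$ gives
\[
 N(w)+Q(w)\cdot(w'-d-w)\le N(w'-d)\le N(w')-Q(w')\cdot d+|d|^2/2 .
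\]
Since $w'-w=Z(w')-Z(w)+d$, this rearranges to
\begin{equation}\label{eq:support}
 u(w')\ge u(w)+Q(w)\cdot\bigl(Z(w')-Z(w)\bigr).
\end{equation}

Suppose that $U\neq\C$, so that $U$ lies in a half-plane. By translating $W$ and changing the constant of integration, we can translate the images of $Z$ and $Q$ independently. So, in suitable orthonormal coordinates, we may assume that $Z=(x,y)$ satisfies
\[
 x>0,\qquad \inf x=0,
\]
and that $Q$ maps some compact subset of $W$ onto a closed disk of radius $2\delta>0$ about the origin. Letting $w$ in \eqref{eq:support} range over this compact set, we get $u\ge2\delta|Z|-c$ on $\C$ for a constant $c$.

Let $p=(-\rho,\sigma)$ with $\rho\ge0$ and $|\sigma|\le\delta$. Then
\begin{equation}\label{eq:coercive}
 u-p\cdot Z\ge\delta|Z|+\rho x-c .
\end{equation}
Hence the convex function
\[
 N-p\cdot w=(u-p\cdot Z)+\bigl(|Q|^2/2-p\cdot Q\bigr)
\]
tends to $+\infty$ as $|w|=|Z+Q|\to\infty$. Its set of minimum points, which is $Q^{-1}(p)$, is non-empty and compact. It lies in $W$, because $Q$ is constant on each of the unbounded sets $\overline{C_j}$. By \eqref{eq:support}, the points of $Q^{-1}(p)$ also minimize $u-p\cdot Z$.

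Now put $\epsilon:=\delta/4$ and fix $w_0$ with $x(w_0)\le\epsilon$. For large $R$, let
\[
 A:=Q^{-1}\bigl([-2R,-R]\times[-\delta,\delta]\bigr)\subset W .
\]
Comparing a point of $A$ with $w_0$ and using \eqref{eq:coercive}, we obtain on $A$
\[
 \delta|y|+Rx\le c+u(w_0)+\delta|Z(w_0)|+2R\epsilon\le3R\epsilon .
\]
Thus $Z(A)$ lies in the rectangle $0<x\le3\epsilon$, $|y|\le3R\epsilon/\delta$, which has area $9R\delta/8$. On the other hand, $Z$ is injective and $Q(A)$ is a full rectangle of area $2R\delta$. So \eqref{eq:det} gives
\[
 \operatorname{area}Z(A)=\int_A\det dZ=\int_A\det dQ\ge2R\delta,
\]
a contradiction.
\end{proof}

\subsection*{The entire graph}
Put $\Omega:=Z(W)$, $K_j:=C_j-q_j$ and $\gamma_j:=\Gamma_j-q_j$. By Proposition~\ref{prop:onto}, the plane is the disjoint union of $\Omega$ and the sets $\overline{K_j}$. By Lemma~\ref{lem:convex}, the map
\[
 \mu_j(\xi,\eta):=\tfrac12\bigl(\gamma_j(\xi+\eta)+\gamma_j(\xi-\eta)\bigr)
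 \qquad(\xi\in\R,\ \eta\ge0)
\]
parametrizes $\overline{K_j}$. We define $\psi\colon\R^2\to\R$ by
\begin{equation}\label{eq:psi}
 \psi\circ Z=\Re f\quad\text{on }\overline W,\qquad \psi(\mu_j(\xi,\eta))=\xi .
\end{equation}
The two formulas agree on $\gamma_j$.

\begin{proposition}\label{prop:graph}
The function $\psi$ is a real analytic solution of \eqref{eq:ZMC} on $\R^2$. Its space-like part is $\Omega$, and its time-like components are the $K_j$.
\end{proposition}

\begin{proof}
The map $F=(Z,\Re f)$ is harmonic on $W$, and induces the metric $\frac14(1-|g|^2)^2|dw|^2$. So the graph over $\Omega$ is a real analytic maximal surface. For later use we note that, by \eqref{eq:ZQ},
\begin{equation}\label{eq:grad}
 \psi_x+i\psi_y=\frac{2\bar g}{1+|g|^2}\qquad\text{on }\Omega .
\end{equation}
The graph over $K_j$ is $\frac12(c(s_1)+c(s_2))$, $s_1>s_2$, where $c(s):=(\gamma_j(s),s)$. The vectors $c'(s_1)$ and $c'(s_2)$ are null and linearly independent. So $(s_1,s_2)$ are null coordinates in which the mixed second derivative vanishes, and the surface is time-like, ZMC and real analytic.

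Analyticity across $\gamma_j$ follows by a known argument (cf.\ \cite{G,Kl,Ok}). The map
\[
 G(\xi,\tau):=\sum_{k\ge0}\gamma_j^{(2k)}(\xi)\frac{\tau^k}{(2k)!}
\]
is a real analytic local diffeomorphism near $\tau=0$, since $\gamma_j'$ and $\gamma_j''$ are independent. Clearly $G(\xi,\eta^2)=\mu_j(\xi,\eta)$. On the side of $W$, put $\zeta=\xi+i\eta:=f(w)-i\kappa_j$ and extend $\Gamma_j$ holomorphically, so that $w=\Gamma_j(\zeta)$. The function $Z-Q$ is anti-holomorphic and equals $\Gamma_j(\xi)-2q_j$ for $\eta=0$. Hence it equals $\Gamma_j(\bar\zeta)-2q_j$, and
\[
 Z=\tfrac12\bigl(\gamma_j(\zeta)+\gamma_j(\bar\zeta)\bigr)=G(\xi,-\eta^2).
\]
Thus $\psi(G(\xi,\tau))=\xi$ for both signs of $\tau$, and $\psi$ is real analytic near $\gamma_j$. By continuity, \eqref{eq:ZMC} and $B=0$ hold on $\gamma_j$.
\end{proof}

\section{Proofs of Theorems A and B}

Let $\psi\in C^2(\R^2)$ solve \eqref{eq:ZMC}, and let $\Omega$ be a component of its space-like part. We show in five steps that $\psi$ arises from the construction of Section~\ref{sec:flow}.

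\subsection*{Step 1: filling in the convex sides}
By Lemma~\ref{lem:traj}, $\partial\Omega$ is a disjoint union of trajectories. Let $S$ be the closed set of its degenerate points. It is a union of disjoint, hence parallel, lines. Let $\gamma_j$ be the other trajectories in $\partial\Omega$, parametrized so that $\psi(\gamma_j(s))=s$, and let $K_j$ be the convex side of $\gamma_j$ (Lemma~\ref{lem:convex}).

Since $\gamma_j''=-\nabla B/2$, the points near $\gamma_j$ are time-like on the side of $K_j$, and belong to $\Omega$ on the other side. As $\Omega$ is connected, $\overline\Omega\cap K_j=\emptyset$. For $k\ne j$, the connected set $\overline{K_j}$ therefore misses $\gamma_k$. It contains $\gamma_j$, which lies outside $K_k$, so it misses $\overline{K_k}$. Consequently,
\[
 U:=\Omega\cup\bigcup_j\overline{K_j}
\]
is a connected open set disjoint from $S$, and the family $\{\overline{K_j}\}$ is locally finite in $U$.

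We claim that $\partial U\subset S$. A small disk which misses $\overline\Omega$ and meets some $\overline{K_j}$ is contained in $K_j$. So a point of $\partial U$ lies in $\overline\Omega$, and it is neither in $\Omega$ nor on any $\gamma_j$. This proves the claim.

Thus $U$ is a component of $\R^2\setminus S$, that is, the plane, a half-plane or a strip. A Jordan curve in $\Omega$ bounds a disk in $U$, and this disk cannot meet the unbounded connected sets $\overline{K_j}$. So $\Omega$ is simply connected.

\subsection*{Step 2: a monotone map}
Consider on $\Omega$ the $\R^2$-valued $1$-form
\begin{equation}\label{eq:P}
 dP:=\frac{dz-\nabla\psi\,d\psi}{\sqrt B}.
\end{equation}
The exterior derivatives of its two components are $-\psi_y$ and $\psi_x$ times $\Div(\nabla\psi/\sqrt B)\,dx\wedge dy$. So it is closed, and defines a map $P\colon\Omega\to\R^2$. The matrix $dP$ is symmetric with eigenvalues $\sqrt B$ and $1/\sqrt B$, and
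\begin{equation}\label{eq:Pflow}
 dP(\nabla\psi)=\sqrt B\,\nabla\psi .
\end{equation}
By Lemma~\ref{lem:ext}, $P$ extends continuously to $U$, with a constant value $p_j$ on each $\overline{K_j}$. Since $U$ is convex, integration along segments gives
\begin{equation}\label{eq:mono}
 (P(z)-P(z'))\cdot(z-z')\ge0\qquad(z,z'\in U).
\end{equation}

We claim that $|P(z)|\to\infty$ as $z$ tends to any point $q\in\partial U$. If not, there are $z_k\to q$ with $P(z_k)\to p$. The trajectory of $q$ is a line $q+sv$, on which $B=0$. Fix $s\in\R$. The sets $\Omega$ and $\overline{K_j}$ are invariant under the flow, so $\Phi_s(z_k)\in U$ for large $k$, and $\Phi_s(z_k)\to q+sv$. Moreover, $P(\Phi_s(z_k))-P(z_k)\to0$. Indeed, this follows from \eqref{eq:Pflow} if $z_k\in\Omega$, and the difference is zero otherwise. Now \eqref{eq:mono} yields
\[
 (p-P(z'))\cdot(q+sv-z')\ge0\qquad(z'\in U,\ s\in\R).
\]
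As $s$ is arbitrary, $P\cdot v$ is constant on $U$. This is impossible, since $dP$ is invertible on $\Omega$.

Following the proof of Bernstein's theorem by Nitsche \cite{N} (see also Minty \cite{M}), we now consider
\[
 L\colon U\to\C,\qquad L(z):=z+P(z).
\]
By \eqref{eq:mono}, $|L(z)-L(z')|\ge|z-z'|$. So $L$ is injective and open. Its image is also closed: if $L(z_k)$ converges, then $z_k$ and $P(z_k)$ converge, and $\lim z_k\in U$ by the claim. Hence $L$ is a homeomorphism of $U$ onto $\C$.

\subsection*{Step 3: the flow}
Put $W:=L(\Omega)$. This is a simply connected domain, whose complement is the locally finite disjoint union of the sets $\overline{K_j}+p_j$. We regard
\[
 g:=\frac{\psi_x-i\psi_y}{1+\sqrt B}
\]
as a continuous function of $w=L(z)\in\overline W$. Then $|g|<1$ on $W$ and $|g|=1$ on $\partial W$. On $\Omega$ we have \eqref{eq:grad} and $\sqrt B=(1-|g|^2)/(1+|g|^2)$. Substituting these into \eqref{eq:P}, we find
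\[
 dw=\frac{2(dz-\bar g^2d\bar z)}{1-|g|^4},\qquad
 d(z-P)=\bar g^2\,d\bar w,\qquad d\psi=\Re(g\,dw).
\]
The second identity shows that $g^2$ is holomorphic in $w$. Being continuous, $g$ is holomorphic too. Let $f$ be a primitive of $g$ with $\Re f=\psi\circ L^{-1}$. On the boundary curve $\gamma_j+p_j$ we have $\bar g=\gamma_j'$, so $df=ds$ is real. Thus $(W,f)$ is a free streamline flow.

With a suitable constant of integration, its maps $Z$ and $Q$ are $L^{-1}$ and $P\circ L^{-1}$. Proposition~\ref{prop:onto} therefore gives $U=Z(\C)=\R^2$, that is,
\begin{equation}\label{eq:decomp}
 \R^2=\Omega\cup\bigcup_j\overline{K_j}.
\end{equation}

\subsection*{Step 4: the light-like points}
A degenerate light-like point would lie on a whole line of such points. By \eqref{eq:decomp}, this line would be contained in some $K_j$, contrary to Lemma~\ref{lem:convex}. So all light-like points are non-degenerate.

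Suppose that $K_j$ contains a light-like point. Then it contains a space-like point, and hence a whole component $\Omega'$ of the space-like part. Applying \eqref{eq:decomp} to $\Omega'$, we see that $\Omega$ meets $\overline{K'}$, where $K'$ is the convex side of a curve $\gamma'\subset\partial\Omega'\subset\overline{K_j}$. But $\overline{K'}$ consists of midpoints of pairs of points of $\gamma'$, so $\overline{K'}\subset\overline{K_j}$. This contradicts $\Omega\cap\overline{K_j}=\emptyset$. Hence $B<0$ on each $K_j$, and (1) and (2) of Theorem~A are proved.

\subsection*{Step 5: the time-like components}
Write $K=K_j$, $\gamma=\gamma_j$ and $b=\sqrt{-B}$. Let $J$ be the rotation by a right angle for which $J\gamma'$ points into $K$. Since $\Div(\nabla\psi/b)=0$, there is $\phi\in C^2(K)$ with $\nabla\phi=J\nabla\psi/b$. By Lemma~\ref{lem:ext}, we may take $\phi$ continuous on $\overline K$ and zero on $\gamma$. The vector fields
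\[
 X:=\frac{\nabla\psi}{|\nabla\psi|^2},\qquad Y:=\frac{b\,J\nabla\psi}{|\nabla\psi|^2}
\]
are continuous on $\overline K$, and form the frame dual to $d\psi,d\phi$ on $K$.

Follow the level curve $\psi=\xi$ from $\gamma(\xi)$ into $K$ at unit speed. Along it, $\phi$ increases at the rate $|\nabla\psi|/b\ge1$. So the curve never returns to $\gamma$, and it has exactly one point $\Theta(\xi,\eta)$ with $\phi=\eta$ for each $\eta\ge0$. The map $\Theta$ is continuous on $\R\times[0,\infty)$. For $\eta>0$ it is a local inverse of $(\psi,\phi)$, so $\Theta_\xi=X$ and $\Theta_\eta=Y$.

The fields $e_\pm:=X\pm Y$ satisfy $|e_\pm|=1$ and $\nabla\psi\cdot e_\pm=1$, and both equal $\gamma'$ on $\gamma$. Equation \eqref{eq:ZMC} says that $D^2\psi(e_+,e_-)=0$. Differentiating $|e_+|=1$ and $\nabla\psi\cdot e_+=1$ along $e_-$, we see that $D_{e_-}e_+$ is orthogonal to both $e_+$ and $\nabla\psi$. These are independent on $K$, so $D_{e_-}e_+=0$. Likewise $D_{e_+}e_-=0$.

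Thus $e_\pm\circ\Theta$ depends only on $\xi\pm\eta$, and so equals $\gamma'(\xi\pm\eta)$. Integrating $\Theta_\eta=(e_+-e_-)/2$ from $\eta=0$, we obtain $\Theta=\mu_j$. Therefore $\psi(\mu_j(\xi,\eta))=\xi$.

\medskip
We have shown that $\psi$ is the function \eqref{eq:psi} attached to the flow of Step~3. By Proposition~\ref{prop:graph}, it is real analytic. This completes the proof of Theorem~A.

It also shows that every entire ZMC-graph with a space-like point comes from a flow. By analyticity, the graph is determined by $F(W)$. Conversely, the graph determines $g$ as a function of $z$ by \eqref{eq:grad}, then $dw$ by \eqref{eq:ZQ}, and then $df=g\,dw$. So it determines the flow, and Theorem~B is proved. \qed

\section{Proof of Corollary C}

Suppose that the flow $(W,f)$ has finitely many cavities, and at least one. The boundary of $W$ in the Riemann sphere is a finite union of Jordan curves through $\infty$, so it is locally connected. By Carath\'eodory's theorem, a conformal map $w\colon\D\to W$ extends continuously to $\overline\D$, with values in the sphere. Each $\Gamma_j$ corresponds to an open arc $I_j\subset\partial\D$, across which $w$ extends conformally. The remaining set $E=w^{-1}(\infty)$ contains no arc, by reflection. Hence $E$ is finite.

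We regard $g$ as a function on $\D$. On $I_j$ it is the conjugate of the unit tangent of $\Gamma_j$. By Lemma~\ref{lem:convex}, it has limits at both ends of $I_j$. Lindel\"of's theorem says that a bounded holomorphic function on $\D$, which is continuous up to the boundary except at an isolated point and has one-sided limits there along $\partial\D$, is continuous at that point too. So $g$ is continuous on $\overline\D$, and is a finite Blaschke product. Let $b_1,\dots,b_m$ $(m\ge1)$ be its zeros.

The form $df=g\,dw$ is real on the arcs $I_j$, so it extends by reflection to the sphere minus $E$. Its zeros are the $2m$ points $b_j$ and $1/\bar b_j$. Every path tending to a point of $E$ has infinite $|df|$-length, since it can be folded into $\overline\D$, where $w\to\infty$ and $|g|\to1$. A nowhere vanishing holomorphic $1$-form on a punctured disk with this property has a pole at the puncture \cite[Lemma 9.6]{O}. Hence $df$ is rational, with $2m+2$ poles counted with multiplicity, all in $E$. The form $g\,dw$ given by \eqref{eq:Kob} has the same zeros and poles, and is also real on $\partial\D$. So the two agree for a suitable real $c$, and the graph contains a Kobayashi surface.

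Next, take any data \eqref{eq:Kob}, and let $\Sigma$ be $\overline\D$ minus the ends. The metric $|dw|$ makes $\Sigma$ a complete, simply connected flat surface with boundary. On each boundary arc, $g\,dw$ is real and $|g|=1$. As in Section~\ref{sec:flow}, $w$ maps the arc to a complete curve with unit tangent $\bar g$, whose curvature vector is non-zero and points away from $\Sigma$.

Assume $(*)$. By Lemma~\ref{lem:convex}, each of these curves is proper and bounds a convex domain. Glue the closures of these domains to $\Sigma$. We obtain a simply connected flat surface without boundary, and $w$ extends to a local isometry from it to $\C$.

This surface is complete. Indeed, a path of finite length either stays eventually in one of the complete pieces, or returns arbitrarily late to one of the finitely many boundary curves. In the latter case it converges because $w$ is proper on that curve. So the extended map $w$ is a global isometry. Hence $(w(\D),\int g\,dw)$ is a free streamline flow, and Theorem~B provides the entire graph.

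Conversely, assume that the surface \eqref{eq:Kob} lies in an entire ZMC-graph, with flow $(W,f)$. The graph determines $g$ and $dw$, as at the end of the previous section. So, after a translation, $w$ is a local isometry $\Sigma\to\overline W$ taking interior to interior and boundary to boundary. Since $\Sigma$ is complete, this map is a covering, and hence a bijection. Thus the cavities correspond to the finitely many boundary arcs of $\Sigma$, and $(*)$ follows from Lemma~\ref{lem:convex}. \qed

\begin{example}\label{ex:inner}
Let $g$ be any meromorphic function on $\C$ with $|g|<1$ on the upper half-plane $H$ and $|g|=1$ on $\R$. For instance, $g$ may be any Blaschke product on $H$ whose zeros accumulate only at $\infty$. Put
\[
 dw:=\frac{d\zeta}{1+g^2},\qquad df:=g\,dw,\qquad E:=\{\zeta\in\R\,;\,g(\zeta)^2=-1\}.
\]
Since $\Re(dw/d\zeta)>1/2$ on $H$, we have $|w(\zeta)-w(\zeta')|\ge|\zeta-\zeta'|/2$. At the points of the discrete set $E$, the function $w$ has logarithmic singularities. So $w$ embeds $\overline H\setminus E$ properly into $\C$. Moreover, $df=d\zeta/(g+g^{-1})$ is real on $\R\setminus E$.

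Thus $(w(H),f)$ is a free streamline flow, and \emph{every such $g$ gives an entire ZMC-graph of mixed type}. Its time-like components correspond to the components of $\R\setminus E$, and there are infinitely many of them if $g$ is not rational. If $g$ has a real period, the graph is periodic. The choice $g=e^{i\zeta}$ gives $\sinh2t=e^{-2y}\sin2x$, which is the example of \cite{KU} up to a motion and a homothety.
\end{example}

\section{Proofs of Theorem D and Corollary E}

The next proposition does not use the ZMC-equation. For convex $\Omega$ it follows from an argument of Bartnik (see \cite{E} and \cite{AHUY}). To dispense with convexity we use a Busemann-type function, in the spirit of Galloway's null splitting theorem \cite{Ga}.

\begin{proposition}\label{prop:line}
Let $\psi\in C^1(\R^n)$, and let $\Omega\ne\R^n$ be a component of $\{|\nabla\psi|<1\}$. Then there is $p\in\partial\Omega$ such that the line $p+\R\,\nabla\psi(p)$ meets $\Omega$.
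\end{proposition}

\begin{proof}
Suppose that none of these lines meets $\Omega$. For $x\in\Omega$, set
\[
 u(x):=\inf\bigl(\psi(p)+\operatorname{length}(\sigma)\bigr),
\]
where $\sigma$ runs over the polygonal paths from $x$ to points $p\in\partial\Omega$ which lie in $\Omega$ except for $p$. Then $u\ge\psi$, and $|u(x)-u(x')|\le|x-x'|$ whenever the segment $[x,x']$ lies in $\Omega$.

(i) \emph{Let $p\in\partial\Omega$ and $v:=\nabla\psi(p)$. Then}
\begin{equation}\label{eq:bdry}
 u(x)=\psi(p)+v\cdot(x-p)+o(|x-p|)\qquad(\Omega\ni x\to p).
\end{equation}
The lower bound follows from $u\ge\psi$. For the upper bound, fix $\lambda>1$ and put $d:=|x-p|$ and $p^-:=p-\lambda d\,v$. Note that $|v|=1$ and $p^-\notin\Omega$. Let $p'$ be the first point of $\partial\Omega$ on the segment from $x$ to $p^-$. Then $|p'-p|\le\lambda d$, and so
\[
 \psi(p')=\psi(p)+v\cdot(p'-p)+o(d)\le\psi(p)-\lambda d+|p'-p^-|+o(d).
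\]
Therefore
\begin{align*}
 u(x)\le\psi(p')+|x-p'|&\le\psi(p)-\lambda d+|x-p^-|+o(d)\\
 &\le\psi(p)+v\cdot(x-p)+\frac d{2\lambda}+o(d).
\end{align*}
Since $\lambda$ is arbitrary, \eqref{eq:bdry} follows.

(ii) \emph{For each $x\in\Omega$ there is a unit vector $e$ such that $x+re\in\Omega$ and $u(x+re)=u(x)-r$ for all $r\ge0$.}
Every admissible path from $x$ crosses the small spheres about $x$. So $u(x)=r+\min_{|x'-x|=r}u(x')$ for small $r$. This gives a vector $e$ for which the assertion holds on some interval $[0,R)$. Take $R$ maximal, suppose that it is finite, and put $q:=x+Re$.

If $q\in\Omega$, we obtain in the same way a vector $e'$ at $q$. For small $r>0$,
\[
 2r=u(q-re)-u(q+re')\le r|e+e'| .
\]
So $e'=e$, contradicting the maximality of $R$. If $q\in\partial\Omega$, we compare $u(q-re)=u(x)-R+r$ with \eqref{eq:bdry}, and get $e=-\nabla\psi(q)$. Then $x$ lies on the line $q+\R\,\nabla\psi(q)$, contrary to our assumption. Hence $R=\infty$.

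(iii) \emph{The function $u$ is concave on every segment in $\Omega$.}
Take $x$ and $e$ as in (ii), and any $R>0$. For $x'$ near $x$, the segment $[x',x+Re]$ lies in $\Omega$, so
\[
 u(x')\le u(x)-R+|x'-x-Re| ,
\]
with equality at $x'=x$. Thus, at every point, $u$ has smooth upper support functions with arbitrarily small Hessian. This implies (iii).

Now take an open ball in $\Omega$ whose boundary contains a point $p\in\partial\Omega$. For $x$ in this ball, the segment $(p,x]$ lies in $\Omega$. By (i) and (iii),
\[
 \psi(x)\le u(x)\le\psi(p)+\nabla\psi(p)\cdot(x-p).
\]
Our assumption also holds for $-\psi$, which gives the reverse inequality between the two outer terms. So $\nabla\psi=\nabla\psi(p)$ on the ball, contradicting $|\nabla\psi|<1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\Omega$ be a component of the space-like part. By Fact~\ref{fact:CY}, $\Omega\ne\R^n$. Take $p$ as in Proposition~\ref{prop:line}. If $p$ were degenerate, the line $p+\R\,\nabla\psi(p)$ would consist of light-like points by Lemma~\ref{lem:traj}, and could not meet $\Omega$.
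\end{proof}

\begin{proof}[Proof of Corollary E]
Every tangent vector of the hypersurface satisfies $|dt|\le|dx|$, where $x$ is the projection to $\R^n$. So $x$ is a local diffeomorphism, and $2|dx|^2$ dominates the metric induced from Euclidean $\R^{n+1}$. The latter is complete by properness. Hence $x$ is a covering map, and the hypersurface is an entire ZMC-graph of a function $\psi$ with $B\ge0$.

All light-like points are minimum points of $B$, and so are degenerate. If there is a space-like point, Theorem~D shows that $\psi$ is affine. Otherwise $|\nabla\psi|=1$ everywhere, and $\psi(sv)=\psi(0)+s$ for $v=\nabla\psi(0)$ by Lemma~\ref{lem:traj}. Letting $s\to\pm\infty$ in $|\psi(x)-\psi(sv)|\le|x-sv|$, we get $\psi(x)=\psi(0)+v\cdot x$.
\end{proof}

Two problems remain open.

\medskip
\noindent{\bf (Question 1.)}
{\it For $n\ge3$, can an entire ZMC-graph with a space-like point have a degenerate light-like point?}

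\medskip
\noindent{\bf (Question 2.)}
{\it Can all free streamline flows with infinitely many cavities be listed explicitly, as Corollary~C does for finitely many?}

\appendix
\section{A property of convex curves}

\begin{lemma}\label{lem:convex}
Let $\gamma\colon\R\to\R^2$ be a $C^2$-curve of unit speed whose curvature never vanishes. Then $\gamma$ is proper and injective if and only if its total turning is at most $\pi$. In this case, the component $K$ of $\R^2\setminus\gamma$ into which $\gamma''$ points is convex and unbounded, and contains no line. Moreover,
\[
 \mu(\xi,\eta):=\tfrac12\bigl(\gamma(\xi+\eta)+\gamma(\xi-\eta)\bigr)
\]
is a homeomorphism of $\R\times[0,\infty)$ onto $\overline K$, and a diffeomorphism of $\R\times(0,\infty)$ onto $K$.
\end{lemma}

\begin{proof}
The tangent angle is strictly monotone. Suppose that it ranges over an open interval of length at most $\pi$. Then some linear function is strictly increasing along $\gamma$, and $\gamma'(s)$ converges as $s\to\pm\infty$. So $\gamma$ is injective and proper.

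Conversely, a proper injective curve divides the plane into two unbounded components. The set $\overline K$ is closed, connected and locally convex, so it is convex by the Tietze-Nakajima theorem. It contains no line, since otherwise it would be a union of parallel lines. Being unbounded, it contains a ray, and the inner normals of $\gamma$ have non-negative inner product with the direction of this ray. So the total turning is at most $\pi$.

It follows that $\gamma'(s_1)$ and $\gamma'(s_2)$ are independent for $s_1\ne s_2$. Hence $\mu$ is a local diffeomorphism for $\eta>0$, with values in $K$ by strict convexity. The sum of two distinct inner normals defines a linear function which is proper and bounded below on $\overline K$. Therefore $\mu$ is proper on $\R\times[0,\infty)$. Its restriction to $\eta>0$ is then a covering of the simply connected domain $K$, and so a diffeomorphism. Since $\mu(\xi,0)=\gamma(\xi)$, the lemma follows.
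\end{proof}

\end{document}
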